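\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\T}{^\intercal}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Det}{det}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\OPT}{OPT}

\title{Optimal Spectral Spanners and Composable Core-sets\\ for Determinant Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indyk, Mahabadi, Oveis Gharan and Rezaei showed that every set of vectors in $\R^d$ has a spectral $k$-spanner whose size and stretch are both $\tilde O(k)$. We prove that for every $s\ge k$ there is one of size $s$ and stretch
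\[ \frac{ks}{s-k+1}. \]
This value is exactly optimal whenever $\R^k$ contains an equiangular tight frame of $s+1$ vectors, and it is optimal up to a constant factor for every $s$ polynomial in $k$. For superpolynomial sizes a logarithmic gap remains, and we show that closing it is essentially the open problem of finding the approximate rank of the identity matrix.

We also determine the best approximation factor of composable core-sets for $k$-determinant maximization, up to $2^{O(k)}$, at every polynomial size. For deterministic core-sets it is $\Theta(ks/(s-k+1))^k$. Thus size $2k$ gives $\Theta(k)^k$, while size $k$ gives only $\Theta(k)^{2k}$. With randomization, $k$ vectors already give an expected ratio of at most $2k^k$, and this is again optimal up to $2^{O(k)}$.
\end{abstract}

\section{Introduction}
A spanner of a graph is a sparse subgraph in which no distance grows by more than a prescribed factor, called the stretch. Indyk, Mahabadi, Oveis Gharan and Rezaei \cite{IMOR} carried this notion over to sets of vectors. For symmetric $d\times d$ matrices, write $A\preceq_k B$ if $\langle A,\Pi\rangle\le\langle B,\Pi\rangle$ for every orthogonal projection $\Pi$ of rank $d-k+1$. A subset $U$ of a finite set $V\subset\R^d$ is an \emph{$\alpha$-spectral $k$-spanner} of $V$ if each $v\in V$ admits a probability distribution $\mu_v$ on $U$ with
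\[ vv\T\preceq_k\alpha\cdot\E_{u\sim\mu_v}uu\T . \]
In words, the squared distance from $v$ to any $(k-1)$-dimensional subspace is at most $\alpha$ times that of an average $u\sim\mu_v$. We call $\alpha$ the stretch.

The main theorem of \cite{IMOR} gives stretch $\tilde O(k)$ with $\tilde O(k)$ vectors, and shows that stretch $k^{1-\eps}$ can require $e^{\Omega(k^\eps)}$ vectors. In the full dimensional case $k=d$, the logarithmic factors are known to be unnecessary: the local search analysis of Bhaskara, Mahabadi and Vakilian \cite{BMV} yields stretch $ds/(s-d+1)$ with $s$ vectors. We show that the same formula holds with $k$ in place of $d$, whatever the ambient dimension, and that it is tight.

For $s\ge k$, let $\alpha^*(k,s)$ be the best stretch that can be guaranteed with at most $s$ vectors, over all $d\ge k$ and all finite $V\subset\R^d$. Throughout, logarithms are to base two and
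\[ \omega(k,s)=\frac{ks}{s-k+1},\qquad\quad \gamma=\beta\min\{\beta,\log k\}, \]
where $\beta\ge1$ is an exponent with $s\le k^\beta$. So $\gamma$ is a constant when the size is polynomial in $k$.

\begin{theorem}[Main]\label{thm:main}
Let $1\le k\le\min\{d,s\}$. Every finite $V\subset\R^d$ has an $\omega(k,s)$-spectral $k$-spanner of size at most $s$, in which one distribution serves all $v\in V$. For $0<\eps\le1$, stretch $(1+\eps)\,\omega(k,s)$ can be achieved deterministically in time polynomial in $|V|$, $d$, $s$ and $1/\eps$.

Furthermore, $\alpha^*(k,s)=\omega(k,s)$ whenever $\R^k$ contains an equiangular tight frame of $s+1$ vectors, and $\alpha^*(k,s)\ge10^{-4}\,\omega(k,s)/\gamma$ whenever $2\le k\le s\le k^\beta$.
\end{theorem}

For example, $\alpha^*(k,k)=k^2$ for all $k$. Also $\alpha^*(k,2k-1)\le2k-1$, with equality for infinitely many $k$.

To describe larger sizes, let $\theta(k,N)$ be the smallest $\theta$ for which some real $N\times N$ matrix of rank at most $k$ has ones on the diagonal and all other entries in $[-\theta,\theta]$.

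\begin{theorem}\label{thm:large}
For $2\le\alpha\le k$, every finite $V\subset\R^d$ has an $O(\alpha)$-spectral $k$-spanner of size $2^{O((k/\alpha)\log\alpha)}$. Moreover, there is a universal constant $C$ such that for all $N>2k$,
\[ \alpha^*(k,N-1)\ge\theta(k,N)^{-2}\qquad\text{and}\qquad\alpha^*(k,\lceil CkN\log N\rceil)\le25\,\theta(2k,N)^{-2}. \]
\end{theorem}

The first statement matches the lower bound $2^{\Omega(k/\alpha)}$ of \cite{IMOR} up to the factor $\log\alpha$ in the exponent. We do not remove this factor. The second statement shows that, up to constant rescalings of $k$ and $\alpha$, it is the same as the gap between Alon's rank bound for perturbed identity matrices \cite{Alon} and the random construction. That gap is still open \cite{Milo}. In particular, spanners of size $2^{O(k/\alpha)}$ for all fixed $\alpha$ and large $k$ would imply that $\eps$-balanced binary codes have rate $O(\eps^2)$.

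\subsection{Composable Core-sets for Determinant Maximization}
In the $k$-determinant maximization problem we look for $k$ vectors of $V$ that span a parallelepiped of the largest squared volume. Let $\OPT(V)$ denote this value. A map $c$ with $c(V)\subseteq V$ and $|c(V)|\le s$ is a \emph{$\rho$-composable core-set of size $s$} \cite{IMMM} if
\[ \OPT(V_1\cup\dots\cup V_p)\le\rho\cdot\OPT(c(V_1)\cup\dots\cup c(V_p)) \]
for all finite $V_1,\dots,V_p\subset\R^d$. One thinks of each $V_i$ as the data of a machine that sends $c(V_i)$ to a server. No finite $\rho$ is possible when $s<k$.

The known upper bounds are $\rho=\tilde O(k)^k$ with size $\tilde O(k)$ \cite{IMOR}, and $\rho=O(k)^{2k}$ with size $k$ \cite{MIOR,MV}. The known lower bound for size $k^\beta$ is $(k/\beta)^{k(1-o(1))}$ \cite{IMOR}. These results leave open the right power of $\log k$, and also whether the exponent $2k$ is needed at size $k$. We answer both questions.

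\begin{theorem}\label{thm:det}
For $s\ge k$ and $0<\eps\le 1$, there is a deterministic polynomial time $((1+\eps)\,\omega(k,s))^k$-composable core-set of size $s$ for $k$-determinant maximization.

Conversely, for $2\le k\le s\le k^\beta$, every deterministic $\rho$-composable core-set of size $s$ has $\rho\ge(c_0\,\omega(k,s)/\gamma)^k$, where $c_0>0$ is a universal constant. If $s=k$, then $\rho\ge(k!)^2$.
\end{theorem}

So no deterministic core-set has both the smallest possible size $k$ and the best possible factor $O(k)^k$. A randomized one does. Here the sets $V_i$ are fixed in advance, and the machines use independent coins.

\begin{theorem}\label{thm:rand}
There is a randomized polynomial time map $c$ with $c(V)\subseteq V$ and $|c(V)|\le k$ such that, whenever $\OPT(\bigcup_iV_i)>0$,
\[ \E\left[\frac{\OPT(\bigcup_iV_i)}{\OPT(\bigcup_ic(V_i))}\right]\le2k^k . \]
Conversely, for $k\ge2$ and every randomized core-set of size at most $k^\beta$, there is an input on which this ratio is at least $(c_0k/\gamma)^k$ with probability at least $1-1/k$.
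\end{theorem}

By Markov's inequality, the ratio is at most $(2k)^k$ with probability at least $1-2^{1-k}$. We do not determine the constant in the base of the exponential in these two theorems.

\subsection{Overview of the Techniques}
The construction in \cite{IMOR} first projects onto a subspace of dimension about $k\log k$ and then solves the full dimensional problem there. For Theorem~\ref{thm:main} we work directly in $\R^d$. Our potential is $\Det_k(A)$, the $k$-th elementary symmetric polynomial of the eigenvalues of $A=\sum_{u\in U}uu\T$.

\paragraph{Step 1:} We show that if adding $vv\T$ to $A$ multiplies $\Det_k$ by $1+g$, then $vv\T\preceq_kgA$. The reason is that the relative gain $g$ can only decrease when we project out a direction and lower $k$ by one. This is a negative correlation inequality. After $k-1$ such steps, the gain has become $\|\Pi v\|^2/\langle A,\Pi\rangle$.

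\paragraph{Step 2:} We choose $s$ vectors that locally maximize $\Det_k(A)$. A double counting argument gives $g\le k/(s-k+1)$ for every $v\in V$, and the upper bound of Theorem~\ref{thm:main} follows. For Theorem~\ref{thm:rand} we then keep $k$ of these vectors, drawn with probability proportional to their squared volume. This sample stochastically dominates the corresponding sample in every projection, so it is good for the one projection that the other machines determine.

\paragraph{Lower bounds.} We use $k$ machines and a chain of subspaces $L_1\subset\dots\subset L_k$ with $\dim L_j=j$. Machine $j$ holds nearly orthogonal vectors in $L_j$, together with $k-j$ much shorter vectors that complete the span. A deterministic core-set must keep all the short vectors, so it has only $s-k+j$ places for the others. We choose $L_{j-1}$ so that a discarded vector is much farther from it than all the retained ones. The losses at the $k$ levels then multiply.

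\paragraph{Paper organization.} Section~\ref{sec:spanners} proves the lower bounds for spanners, and Section~\ref{sec:construction} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:large} proves Theorem~\ref{thm:large}. The core-sets of Theorems~\ref{thm:det} and~\ref{thm:rand} are built in Section~\ref{sec:app}, and the matching lower bounds are in Section~\ref{sec:lower}.

\subsection{Related work}
For $k=d$, size and stretch $O(d)$ follow from John's theorem and spectral sparsification, as observed in \cite{IMOR}. The bound $d/(s-d+1)$ at a local maximum of the determinant appears in work on rectangular maximum volume \cite{MO}, experimental design \cite{MSTX} and volumetric spanners \cite{BMV}. Step 2 is that argument applied to $\Det_k$, a potential that Nikolov \cite{Nik} used for offline determinant maximization. Milo \cite{Milo} recently sharpened the rank lemma behind the greedy spanner algorithm of \cite{IMOR}.

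For $k<d$, a set of $k$ vectors of locally maximal volume preserves the largest distance to every $(k-1)$-dimensional subspace within a factor $O(k)$ \cite{MIOR}, and in fact $k$ \cite{MV}. This is a weaker form of the case $s=k$ of our upper bound. Exchange inequalities for strongly Rayleigh distributions were used to build core-sets in \cite{AV,MV}. Streaming core-sets for distances to subspaces, with additional logarithmic factors, are given in \cite{EKMWZ}.

For $k=d$, the first statement of Theorem~\ref{thm:large} is Barvinok's theorem on approximation by polytopes \cite{Bar}, and we use his tensor power argument. The use of $\eps$-nets for such approximations is due to Nasz\'odi \cite{Nas}. A combination of duality and $\eps$-nets like that of Lemma~\ref{lem:net} is used for metric core-sets in \cite{KLNPTV}. Our hard instance develops the one in \cite{IMOR}, which hides a vector among nearly orthogonal ones at a single level.

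\section{Preliminaries}
\subsection{Linear Algebra}
Let $\cP_j$ be the set of orthogonal projections of rank $j$ in $\R^d$, and let $\Pi_H$ be the orthogonal projection onto $H$. For a positive semidefinite (PSD) matrix $A$ with eigenvalues $\lambda_1\ge\dots\ge\lambda_d$ and $\Pi\in\cP_{d-k+1}$, Ky Fan's principle gives $\langle A,\Pi\rangle\ge\sum_{j\ge k}\lambda_j$.

We write $e_k$ for the $k$-th elementary symmetric polynomial, with $e_0=1$, and put $\Det_k(A)=e_k(\lambda_1,\dots,\lambda_d)$. Thus $\Det_1$ is the trace, and $\Det_k(A)>0$ exactly when $A$ has rank at least $k$. For vectors $u_1,\dots,u_s$ and $T\subseteq[s]$, let $u_T=(u_i)_{i\in T}$, and let $\vol^2(u_T)$ be the determinant of its Gram matrix. The Cauchy--Binet formula reads
\begin{equation}\label{eq:cb}
\Det_k\Big(\sum_{i=1}^su_iu_i\T\Big)=\sum_{T\subseteq[s],\ |T|=k}\vol^2(u_T).
\end{equation}
If $S$ is a list of independent vectors with span $H$, then for any list $S'$,
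\begin{equation}\label{eq:height}
\vol^2(S,S')=\vol^2(S)\cdot\vol^2(\Pi_{H^\perp}S').
\end{equation}
Together these give, for PSD $A$, a nonzero vector $v$ and $P=\Pi_{v^\perp}$,
\begin{equation}\label{eq:update}
\Det_k(A+vv\T)=\Det_k(A)+\|v\|^2\Det_{k-1}(PAP).
\end{equation}
We assume throughout that $V$ contains a nonzero vector, since otherwise there is nothing to prove. Running times count arithmetic operations.

\subsection{Volume Sampling}
Given vectors of rank at least $k$, \emph{$k$-volume sampling} picks a set $R$ of $k$ indices with probability proportional to the squared volume of the corresponding vectors. This can be done in polynomial time \cite{DR}. The distribution is strongly Rayleigh, and hence negatively associated \cite{BBL}. We need only the following consequence.

\begin{fact}[\cite{BBL}]\label{fact:na}
Let $R$ be a $k$-volume sample from $u_0,u_1,\dots,u_s$ with $0<\Pr[0\in R]<1$. For every real function $F$ on subsets of $[s]$ that is nondecreasing under inclusion,
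\[ \E[F(R\setminus\{0\})\mid0\in R]\le\E[F(R)\mid0\notin R]. \]
\end{fact}

\section{Spectral Spanners}\label{sec:spanners}
We begin with the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:large}. Let $N>j$. The minimum defining $\theta(j,N)$ exists by compactness. It is positive, since the identity has rank $N$, and it is at most $1$, because of the all-ones matrix. For $j\ge2$ it is less than $1$, as the Gram matrix of unit vectors on distinct lines shows.

Let $j\ge2$, and factor an optimal matrix as $M_{ab}=\langle x_a,f_b\rangle$ with $x_a,f_b\in\R^j$. We can make the $f_b$ span $\R^j$, by taking them to be the columns of a rank $j$ matrix whose row space contains that of $M$. Then
\begin{equation}\label{eq:frame}
\langle x_a,f_a\rangle=1,\qquad|\langle x_a,f_b\rangle|\le\theta(j,N)<1\quad\text{for }b\ne a.
\end{equation}
In particular the vectors $f_1,\dots,f_N$ are distinct.

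\begin{lemma}\label{lem:lower}
For $s\ge k$ we have $\alpha^*(k,s)\ge\theta(k,s+1)^{-2}$.
\end{lemma}
\begin{proof}
For $k=1$ both $\theta(1,s+1)=1$ and $\alpha^*\ge1$ are clear. For $k\ge2$, take $d=k$ and $V=\{f_1,\dots,f_{s+1}\}$ as in \eqref{eq:frame}. A spanner of size at most $s$ omits some $f_a$. Testing $f_af_a\T\preceq\alpha\,\E uu\T$ on $x_a$ gives $1\le\alpha\,\theta(k,s+1)^2$.
\end{proof}

An \emph{equiangular tight frame} is a set of $N$ unit vectors in $\R^k$ whose pairwise squared inner products all equal the Welch bound $\frac{N-k}{k(N-1)}$. For $N=s+1$ this number is $1/\omega(k,s)$. So Lemma~\ref{lem:lower} gives $\alpha^*(k,s)\ge\omega(k,s)$ when such a frame exists. The regular simplex is an example with $N=k+1$, which shows
\begin{equation}\label{eq:simplex}
\theta(k,k+1)\le1/k.
\end{equation}
Examples with $N=2k$ exist whenever $2k-1$ is a prime power congruent to $1$ modulo $4$ \cite{SH}.

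For general parameters we use three known constructions. The first follows an idea of Bukh and Cox \cite{BC}, the second is that of \cite{NW,DeV}, and the third is the random construction also used in \cite{IMOR}.

\begin{lemma}\label{lem:theta}
Let $N>j\ge2$ and $r=N-j$. Then
\[ \text{\rm(a)}\ \ \theta(j,N)\le\frac{8\sqrt r}N\ \text{ if }r\le\frac j3,\qquad\text{\rm(b)}\ \ \theta(j,N)\le\frac{8\log N}{\sqrt j\log j},\qquad\text{\rm(c)}\ \ \theta(j,N)\le2\sqrt{\frac{\log N}j}. \]
\end{lemma}
\begin{proof}
(a) We may assume $8\sqrt r/N<1$. Let $n$ be the power of two with $2r\le n<4r$, and let $S$ be the Sylvester--Hadamard matrix of order $n$. It is a symmetric sign matrix with $S^2=nI$ and trace zero, so $\sqrt n$ is an eigenvalue of multiplicity $n/2\ge r$. Since $N\ge4r>n$, the integer $b=\lfloor N/n\rfloor$ is at least $N/(2n)$. Let $J_b$ be the $b\times b$ all-ones matrix, and pad $S\otimes J_b$ with zeros to an $N\times N$ matrix $S'$. Put $\eta=1/(b\sqrt n)$, so that $\eta\le4\sqrt r/N<1/2$. The matrix $I-\eta S'$ has rank at most $N-r=j$. Dividing each row by its diagonal entry leaves off-diagonal entries of absolute value at most $2\eta$.

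(b) The bound exceeds $1$ for $j\le3$. Otherwise let $q$ be the largest prime with $q^2\le j$. By Bertrand's postulate, $q\ge\max\{2,\sqrt j/2\}\ge j^{1/4}$. For $D=\lfloor4\log N/\log j\rfloor$ there are $q^{D+1}\ge N$ polynomials of degree at most $D$ over $\mathbb F_q$. Assign to each the indicator vector of its graph in $\mathbb F_q^2$, divided by $\sqrt q$. These are unit vectors in $\R^{q^2}$ with pairwise inner products in $[0,D/q]$.

(c) Take $N$ independent uniform vectors from $\{\pm j^{-1/2}\}^j$. By Hoeffding's inequality, some pair violates the bound with probability at most $N^2e^{-2\log N}<1$.
\end{proof}

\begin{corollary}\label{cor:theta}
Let $k\ge2$, $1\le j\le k$ and $j<N\le k^{3\beta}$. Then
\[ \theta(j,N)^{-2}\ge10^{-4}\Big(\frac jk\Big)^2\,\frac{\omega(j,N-1)}\gamma . \]
\end{corollary}
\begin{proof}
For $j=1$ the right side is less than $1$. For $j\ge2$, put $r=N-j$ and
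\[ \Lambda=\min\{(\log N/\log j)^2,\ \log N\}\ge1 . \]
If $r\le j/3$, then (a) gives $\theta(j,N)^{-2}\ge N^2/(64r)\ge\omega(j,N-1)/64$. If $r>j/3$, then $\omega(j,N-1)<4j$, while (b) and (c) give $\theta(j,N)^{-2}\ge j/(64\Lambda)$. In both cases $\theta(j,N)^{-2}\ge\omega(j,N-1)/(256\Lambda)$. By concavity, $\log j\ge\frac{j-1}{k-1}\log k\ge\frac j{2k}\log k$. Hence $\Lambda\le36(k/j)^2\gamma$.
\end{proof}

Taking $j=k$ and $N=s+1$, and applying Lemma~\ref{lem:lower}, proves the last claim of Theorem~\ref{thm:main}.

\section{Construction of Spectral $k$-Spanners}\label{sec:construction}
For a PSD matrix $A$ of rank at least $k$, define the \emph{gain} of a vector $v$ by
\[ g_k(A,v)=\frac{\Det_k(A+vv\T)}{\Det_k(A)}-1 . \]

\subsection{The Gain Decreases under Projection}
The next lemma is a form of the Rayleigh inequality for determinantal measures \cite{BBL}. We give a direct proof.

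\begin{lemma}\label{lem:gain}
Let $A$ be PSD of rank at least $k$, let $H$ be a subspace of dimension $j<k$, and let $\Pi=\Pi_{H^\perp}$. Then $\Pi A\Pi$ has rank at least $k-j$, and for every $v$,
\[ g_{k-j}(\Pi A\Pi,\Pi v)\le g_k(A,v). \]
\end{lemma}
\begin{proof}
The rank of $\Pi A\Pi$ is that of $\Pi A^{1/2}$, which is at least $k-j$. For the inequality we may project out an orthonormal basis of $H$ one vector at a time. So assume that $k\ge2$ and that $H$ is spanned by a unit vector $h$.

Choose coordinates in which $A$ is diagonal, with entries $\lambda=(\lambda_1,\dots,\lambda_d)$. Let $p_i$ be $e_{k-1}$ of $\lambda$ with $\lambda_i$ omitted, and let $q_{i\ell}$ be $e_{k-2}$ of $\lambda$ with $\lambda_i$ and $\lambda_\ell$ omitted. By \eqref{eq:cb}, for $x,y\ge0$,
\[ \Det_k(A+xhh\T+yvv\T)=a_0+a_1x+a_2y+a_{12}xy, \]
where
\[ a_0=e_k(\lambda),\quad a_1=\sum_ip_ih_i^2,\quad a_2=\sum_ip_iv_i^2,\quad a_{12}=\sum_{i<\ell}q_{i\ell}(h_iv_\ell-h_\ell v_i)^2 . \]
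By \eqref{eq:update}, $a_1=\Det_{k-1}(\Pi A\Pi)$ and $a_1+a_{12}=\Det_{k-1}(\Pi(A+vv\T)\Pi)$. The two gains are therefore $a_{12}/a_1$ and $a_2/a_0$, and we must show $a_0a_{12}\le a_1a_2$.

Lagrange's identity gives
\[ a_1a_2=\Big(\sum_ip_ih_iv_i\Big)^2+\sum_{i<\ell}p_ip_\ell(h_iv_\ell-h_\ell v_i)^2, \]
so it suffices to show $p_ip_\ell\ge a_0q_{i\ell}$. Let $f_t$ be $e_t$ of $\lambda$ with $\lambda_i$ and $\lambda_\ell$ omitted. Then $q_{i\ell}=f_{k-2}$ and
\[ p_i=f_{k-1}+\lambda_\ell f_{k-2},\qquad p_\ell=f_{k-1}+\lambda_if_{k-2},\qquad a_0=f_k+(\lambda_i+\lambda_\ell)f_{k-1}+\lambda_i\lambda_\ell f_{k-2}. \]
Hence $p_ip_\ell-a_0q_{i\ell}=f_{k-1}^2-f_kf_{k-2}$, which is nonnegative by Newton's inequalities.
\end{proof}

\begin{corollary}\label{cor:gain}
If $A$ is PSD of rank at least $k$, then $vv\T\preceq_kg_k(A,v)\cdot A$ for every $v$.
\end{corollary}
\begin{proof}
For $\Pi\in\cP_{d-k+1}$, Lemma~\ref{lem:gain} with $j=k-1$ gives $\|\Pi v\|^2/\langle A,\Pi\rangle=g_1(\Pi A\Pi,\Pi v)\le g_k(A,v)$.
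\end{proof}

\subsection{Main algorithm}
The algorithm maintains a list $u_1,\dots,u_s$ of vectors of $V$, with repetitions allowed, and the matrix $A=\sum_iu_iu_i\T$. It takes a parameter $\eps\in[0,1]$.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{Algorithm 1:} Local-Search$(V,k,s,\eps)$
\begin{enumerate}\itemsep0pt
\item If $V$ has rank less than $k$, replace $k$ by the rank of $V$.
\item For $i=1,\dots,k$, let $u_i$ be a vector of $V$ farthest from $\Span(u_1,\dots,u_{i-1})$. Choose $u_{k+1},\dots,u_s\in V$ arbitrarily.
\item While some $i\in[s]$ and $v\in V$ satisfy $\Det_k(A-u_iu_i\T+vv\T)>(1+\eps k/s)\Det_k(A)$, replace $u_i$ by $v$.
\item Return $u_1,\dots,u_s$.
\end{enumerate}}}
\end{center}

\begin{proposition}\label{prop:ls}
Suppose $V$ has rank at least $k$, and let $\alpha=(1+\eps)\,\omega(k,s)$. Algorithm~1 terminates with $\Det_k(A)>0$ and
\[ g_k(A,v)\le\alpha/s\qquad\text{for all }v\in V. \]
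For $\eps>0$ it makes $O(\eps^{-1}s\log s)$ replacements.
\end{proposition}
\begin{proof}
There are finitely many lists and $\Det_k(A)$ strictly increases, so the algorithm terminates. The greedy choice in line 2 has squared volume at least $\OPT(V)/(k!)^2>0$ \cite{CM}. By \eqref{eq:cb}, every list has $\Det_k(A)\le\binom sk\OPT(V)$. So the potential grows by a total factor of at most $s^{2k}$, which bounds the number of replacements.

Consider the final list, fix $v\in V$, and put $u_{s+1}=v$. Each $k$-subset of $[s+1]$ avoids exactly $s+1-k$ indices. By \eqref{eq:cb} and the stopping rule,
\[ (s+1-k)\Det_k(A+vv\T)=\sum_{i=1}^{s+1}\Det_k(A+vv\T-u_iu_i\T)\le(s+\eps k+1)\Det_k(A). \]
Thus $g_k(A,v)\le(1+\eps)k/(s+1-k)=\alpha/s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ be the distribution of $u_i$ for a uniform $i\in[s]$, so that $A=s\,\E_{u\sim\mu}uu\T$. If $V$ has rank at least $k$, then Proposition~\ref{prop:ls} and Corollary~\ref{cor:gain} give $vv\T\preceq_k\alpha\,\E_{u\sim\mu}uu\T$ for all $v\in V$.

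Suppose instead that $L=\Span V$ has dimension $k'<k$. We get the same relation with $\preceq_{k'}$, since $\omega(k',s)\le\omega(k,s)$. Test it on the projections onto $\Span(x)+L^\perp$ for nonzero $x\in L$. This gives $vv\T\preceq\alpha\,\E_{u\sim\mu}uu\T$ in the PSD order, which implies $\preceq_k$.

The choice $\eps=0$ proves the existence claim. For $\eps>0$ the running time is polynomial, because $\Det_k$ is, up to sign, a coefficient of the characteristic polynomial. The lower bounds were proved in Section~\ref{sec:spanners}.
\end{proof}

\section{Spectral Spanners of Superpolynomial Size}\label{sec:large}
Here we follow the two-stage plan of \cite{IMOR}, with a sharper dimension reduction. For a subspace $L$ and $\rho\ge1$, call $W\subseteq V$ a \emph{weak $\rho$-spanner on $L$} if
\[ \max_{v\in V}\langle v,x\rangle^2\le\rho\max_{w\in W}\langle w,x\rangle^2\qquad\text{for all }x\in L. \]

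\subsection{Reduction to Dimension $2k$}
\begin{lemma}\label{lem:reduce}
There is a set $U_0\subseteq V$ of size at most $2k$, with span $L$, such that $U_0\cup W$ is a $25\rho$-spectral $k$-spanner of $V$ whenever $W$ is a weak $\rho$-spanner on $L$.
\end{lemma}
\begin{proof}
If $V$ has rank at most $2k$, let $U_0$ be a basis of its span. Otherwise let $U_0$ be a $2k$-subset of maximum volume. Let $\mu_0$ be uniform on $U_0$. Fix $\Pi\in\cP_{d-k+1}$ and put $b=(\E_{u\sim\mu_0}\|\Pi u\|^2)^{1/2}$. We first show that
\begin{equation}\label{eq:residual}
\dist(v,L)\le2b\qquad\text{for all }v\in V.
\end{equation}
In the first case the distance is zero. In the second, let $h_u$ be the distance from $u\in U_0$ to the span of $U_0\setminus\{u\}$. Maximality of the volume gives $\dist(v,L)\le h_u$ for every $u$. The numbers $h_u^{-2}$ are the diagonal entries of the inverse Gram matrix of $U_0$. So if $\lambda_1\ge\dots\ge\lambda_{2k}$ are the nonzero eigenvalues of $\sum_{u\in U_0}uu\T$, then Cauchy--Schwarz and Ky Fan's principle give
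\[ \dist(v,L)^2\le\frac{2k}{\sum_{j=1}^{2k}\lambda_j^{-1}}\le\frac{2k}{(k+1)^2}\sum_{j=k}^{2k}\lambda_j\le\frac{2k}{(k+1)^2}\cdot2kb^2\le4b^2 . \]

Write $\hat v=\Pi_Lv$. By the separating hyperplane theorem, $\hat v/\sqrt\rho$ is a convex combination of the points $\pm\hat w$ with $w\in W$. Its coefficients define a distribution $\nu_v$ on $W$, independent of $\Pi$, and by convexity $\|\Pi\hat v\|^2\le\rho\,\E_{w\sim\nu_v}\|\Pi\hat w\|^2$. (This is the passage from weak to strong spanners in \cite{IMOR}.) Put $a=(\E_{w\sim\nu_v}\|\Pi w\|^2)^{1/2}$. Using \eqref{eq:residual} for $v$ and for each $w$,
\[ \|\Pi v\|\le\|\Pi\hat v\|+2b\le\sqrt\rho\,(a+2b)+2b\le\sqrt\rho\,(a+4b). \]
Since $(a+4b)^2\le25(\frac15a^2+\frac45b^2)$, the distribution $\frac15\nu_v+\frac45\mu_0$ gives stretch $25\rho$.
\end{proof}

\subsection{Construction of a Weak Spanner}
\begin{lemma}\label{lem:net}
Let $\dim L\le m<N$. Then $V$ has a weak $\theta(m,N)^{-2}$-spanner on $L$ of size $O(mN\log N)$.
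\end{lemma}
\begin{proof}
Put $\theta=\theta(m,N)$. For $x\in L$ with $\max_{v\in V}|\langle v,x\rangle|=1$, let $Y_x=\{v\in V:|\langle v,x\rangle|\ge\theta\}$. We need a set $W$ that meets every $Y_x$. There are finitely many such sets, and we fix one $x$ for each.

We claim that some distribution on $V$ gives every $Y_x$ mass at least $1/(4N)$. If not, the minimax theorem provides a distribution on the vectors $x$ under which $\Pr[v\in Y_x]<1/(4N)$ for every $v\in V$. Draw $x_1,\dots,x_{2N}$ independently from it. For each $i$ choose $v_i\in V$, as a function of $x_i$, with $|\langle v_i,x_i\rangle|=1$. The expected number of ordered pairs $i\ne j$ with $v_j\in Y_{x_i}$ is less than $N$. Take an outcome with fewer than $N$ such pairs and delete one index from each. On $N$ of the remaining indices, the matrix with entries $\langle v_j,x_i\rangle/\langle v_i,x_i\rangle$ has rank at most $m$ and unit diagonal. Its other entries are less than $\theta$ in absolute value, contradicting the definition of $\theta$.

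After projection to $L$, each $Y_x$ is cut out by a union of two halfspaces, so these sets have VC-dimension $O(m)$. The $\eps$-net theorem \cite{HW} states that, in a family of VC-dimension $D$, some $O((D/\eta)\log(1/\eta))$ points meet all sets of mass at least $\eta$, for $\eta\le1/2$. Apply it with $\eta=1/(4N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The two displayed inequalities follow from Lemma~\ref{lem:lower}, and from Lemmas~\ref{lem:reduce} and~\ref{lem:net} with $m=2k$.

For the first statement, take $L$ from Lemma~\ref{lem:reduce} and put $p=\lceil k/\alpha\rceil\le2k/\alpha$. The symmetric tensors $(\Pi_Lv)^{\otimes p}$ lie in a space of dimension at most
\[ D=\binom{2k+p-1}p\le\big(e(2\alpha+1)\big)^p . \]
Apply Theorem~\ref{thm:main} to them in $\R^D$, with $D$ in place of $k$ and $s=2D-1$, and test on $x^{\otimes p}$. We obtain $W\subseteq V$ with $|W|<2D$ and $\langle v,x\rangle^{2p}\le2D\max_{w\in W}\langle w,x\rangle^{2p}$ for all $v\in V$ and $x\in L$. So $W$ is a weak $2e(2\alpha+1)$-spanner on $L$, and Lemma~\ref{lem:reduce} completes the proof.
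\end{proof}

\section{Applications}\label{sec:app}
\subsection{Determinant Maximization}
The passage from spanners to core-sets is the exchange argument of \cite{MIOR}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:det}]
Let $c(V)$ be the spanner of Theorem~\ref{thm:main}, with stretch $\alpha=(1+\eps)\,\omega(k,s)$. Start from an optimal solution in $\bigcup_iV_i$, which we may assume has positive volume, and process its $k$ vectors in turn. Suppose the current vector is $v\in V_i$, and let $\Pi\in\cP_{d-k+1}$ project orthogonally to the other $k-1$ vectors. Some $u\in c(V_i)$ has $\|\Pi u\|^2\ge\|\Pi v\|^2/\alpha$. By \eqref{eq:height}, replacing $v$ by $u$ divides the squared volume by at most $\alpha$. After $k$ steps all vectors lie in $\bigcup_ic(V_i)$.
\end{proof}

\subsection{Randomized Core-sets of Size $k$}
Run Algorithm~1 with $s=5k^2$ and $\eps=1/(4k)$. Draw a $k$-volume sample $R$ from its output $u_1,\dots,u_s$, and let $c(V)=\{u_i:i\in R\}$. If $V$ has rank $k'<k$, use a $k'$-volume sample. For these parameters, $\alpha=(1+\eps)\,\omega(k,s)$ satisfies
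\begin{equation}\label{eq:alpha}
\alpha^k\le k^k\Big(1+\frac1{4k}\Big)^{2k}\le2k^k .
\end{equation}
An optimal solution may contain several vectors from one machine. Exchanging them one by one would make the later projections depend on $R$, so we exchange them together.

\begin{lemma}\label{lem:sample}
Let $1\le m\le k$, let $H$ be a fixed subspace of dimension $k-m$, and let $\Pi=\Pi_{H^\perp}$. Let $v_1,\dots,v_m\in V$ have linearly independent projections $\Pi v_i$. Then
\[ \E\left[\frac{\vol^2(\Pi v_1,\dots,\Pi v_m)}{\max_{T\subseteq R,\,|T|=m}\vol^2(\Pi u_T)}\right]\le\frac{\alpha^m}{m!}. \]
\end{lemma}
\begin{proof}
First assume that $V$ has rank at least $k$. For $0\le i\le m$, let $\Pi_i$ project orthogonally to $H+\Span(v_1,\dots,v_i)$, and let $D_i=\Det_{m-i}(\Pi_iA\Pi_i)$, so that $D_m=1$. For $i<m$, equation \eqref{eq:update}, Lemma~\ref{lem:gain} and Proposition~\ref{prop:ls} give
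\[ \|\Pi_iv_{i+1}\|^2\,\frac{D_{i+1}}{D_i}=g_{m-i}(\Pi_iA\Pi_i,\Pi_iv_{i+1})\le g_k(A,v_{i+1})\le\frac\alpha s . \]
Multiplying these inequalities bounds the numerator:
\begin{equation}\label{eq:num}
\vol^2(\Pi v_1,\dots,\Pi v_m)\le(\alpha/s)^mD_0 .
\end{equation}

For the denominator, let $R'$ be an $m$-volume sample from $\Pi u_1,\dots,\Pi u_s$. We claim that $\E F(R')\le\E F(R)$ for every nondecreasing $F$. Add a unit vector $u_0\in H$ to the list and take a $k$-volume sample. Conditioned on omitting $0$, it is distributed as $R$. Conditioned on containing $0$, its other elements form a $(k-1)$-volume sample from the vectors projected orthogonally to $u_0$, by \eqref{eq:height}. Both events have positive probability, so Fact~\ref{fact:na} compares the two samples. Repeating this along an orthonormal basis of $H$ proves the claim.

For $S\subseteq[s]$, let $M(S)$ be the maximum of $\vol^2(\Pi u_T)$ over the $m$-subsets $T$ of $S$, or zero if there are none. Apply the claim to $F(S)=-\min\{K,1/M(S)\}$ and let $K\to\infty$. By \eqref{eq:cb}, $R'$ equals $T$ with probability $M(T)/D_0$. Hence
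\[ \E\frac1{M(R)}\le\E\frac1{M(R')}=\sum_{|T|=m,\ M(T)>0}\frac1{D_0}\le\frac{s^m}{m!\,D_0}. \]
Together with \eqref{eq:num}, this is the required bound.

Now suppose that $L=\Span V$ has dimension $k'<k$. Let $Q$ be the orthogonal projection onto the span of $\Pi v_1,\dots,\Pi v_m$. Replacing $\Pi$ by $Q$ preserves the numerator and cannot increase the denominator. The space $H'=L\cap\ker Q$ has dimension $k'-m$. On $m$-tuples from $L$, the functions $\vol(Q\,\cdot)$ and $\vol(\Pi_{H'^\perp}\,\cdot)$ are proportional, since each is the absolute value of a nonzero alternating $m$-form on $L/H'$. So the first case applies with $k'$ and $H'$, and $\omega(k',s)\le\omega(k,s)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:rand}]
Fix an optimal solution and assign each of its vectors to one machine that holds it. Say machine $i$ is assigned $m_i$ vectors. Process the machines with $m_i>0$ in turn, replacing these $m_i$ vectors by the $m_i$ vectors of $c(V_i)$ that give the largest volume. The span $H$ of the other $k-m_i$ vectors of the current solution depends only on the coins of earlier machines. Condition on those coins. By \eqref{eq:height} and Lemma~\ref{lem:sample}, the ratio of the old squared volume to the new one has expectation at most $\alpha^{m_i}$. In particular the volume stays positive almost surely. Taking conditional expectations successively, the product of these ratios has expectation at most $\alpha^k$. Now use \eqref{eq:alpha}.
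\end{proof}

\section{Lower Bound}\label{sec:lower}
\subsection{Construction of a Hard Input}
Let $k\ge2$, fix integers $N_j>j$ for $j\in[k]$, and put $\theta_j=\theta(j,N_j)$, so that $\theta_1=1$. For $j\ge2$, let $F_j\subset\R^j$ be the spanning set of $N_j$ vectors from \eqref{eq:frame}. To $f=f_a\in F_j$ associate the hyperplane $H_f=x_a^\perp$ of $\R^j$. Then $\dist(f,H_f)>0$, and
\begin{equation}\label{eq:far}
\dist(f',H_f)\le\theta_j\dist(f,H_f)\qquad\text{for all }f'\in F_j\setminus\{f\}.
\end{equation}
Let $F_1$ consist of one unit vector in $\R^1$, with hyperplane $\{0\}$. Let $\Gamma\ge1$ bound the norms of all these vectors from above, and let $h>0$ bound all the distances $\dist(f,H_f)$ from below. Fix $t\ge1$ so large that
\begin{equation}\label{eq:t}
\Gamma^k/t\le h^k\,\theta_1\cdots\theta_k .
\end{equation}

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{Figure 1:} The hard input. Let $L_k$ be a $k$-dimensional subspace of $\R^d$. For $j=k,k-1,\dots,1$:
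\begin{enumerate}\itemsep0pt
\item Identify $\R^j$ isometrically with $L_j$, and let $G_j=t^{k+1-j}F_j\subset L_j$.
\item Let $B_j$ be an orthonormal basis of $L_k\cap L_j^\perp$, and let $V_j=G_j\cup B_j$.
\item Select a vector $z_j=t^{k+1-j}f\in G_j$, and let $L_{j-1}=H_f\subset L_j$.
\end{enumerate}}}
\end{center}

The rule for selecting $z_j$ is given in the next subsection. It may depend on $V_j$, which is already fixed at that point. Note that \eqref{eq:t} does not depend on these selections.

\begin{lemma}\label{lem:hard}
If $C_j\subseteq V_j$ for all $j$, and $z_j\notin C_j$ for all $j\ge2$, then
\[ \OPT\Big(\bigcup_jC_j\Big)\le(\theta_1\cdots\theta_k)^2\cdot\OPT\Big(\bigcup_jV_j\Big),\qquad\text{and}\qquad\OPT\Big(\bigcup_jV_j\Big)>0. \]
\end{lemma}
\begin{proof}
Write $\dist(z_j,L_{j-1})=t^{k+1-j}h_j$, so that $h_j\ge h$, and put $K=k(k+1)/2$. The vectors $z_1,\dots,z_j$ span $L_j$ for each $j$. Hence $\vol(z_1,\dots,z_k)=t^K\prod_jh_j>0$.

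Let $u_1,\dots,u_k\in\bigcup_jC_j$ be linearly independent. Give $u_i$ a level $\ell_i$ with $u_i\in C_{\ell_i}\cap G_{\ell_i}$ if there is one. Otherwise $u_i$ belongs to some $B_j$, and we set $\ell_i=k+1$. In both cases $\|u_i\|\le\Gamma t^{k+1-\ell_i}$. Order the vectors so that $\ell_1\le\dots\le\ell_k$. Then $\ell_i\ge i$ for every $i$, since otherwise $u_1,\dots,u_i$ would all lie in $L_{i-1}$.

If $\ell_i=i$ for all $i$, then $u_1,\dots,u_{i-1}$ span $L_{i-1}$, and \eqref{eq:far} gives
\[ \vol(u_1,\dots,u_k)=\prod_i\dist(u_i,L_{i-1})\le t^K\prod_i\theta_ih_i . \]
If $\ell_i>i$ for some $i$, then Hadamard's inequality bounds the volume by $\Gamma^kt^{K-1}$. By \eqref{eq:t}, this is again at most $t^K\prod_i\theta_ih_i$.
\end{proof}

\subsection{Lower Bounds for Composable Core-sets}
In both proofs we use $\prod_{j=1}^k(j/k)=k!/k^k\ge e^{-k}$, and we take $c_0=10^{-4}e^{-4}$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:det}]
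Let $c$ be a deterministic $\rho$-composable core-set of size $s$, with $\rho$ finite. Put $r=s-k+1$ and $N_j=j+r$. The set $V_j$ spans $L_k$, so $\OPT(V_j)>0$. The guarantee for the input consisting of $V_j$ alone forces $c(V_j)$ to span $L_k$ too. Therefore $c(V_j)$ contains all $k-j$ vectors of $B_j$, and at most $s-(k-j)=N_j-1$ vectors of $G_j$. For $j\ge2$ we can thus select $z_j\notin c(V_j)$. Lemma~\ref{lem:hard} gives
\[ \rho\ge\prod_{j=1}^k\theta(j,j+r)^{-2}. \]
If $s=k$, then $r=1$, and \eqref{eq:simplex} gives $\rho\ge(k!)^2$. In general $j+r\le s+1\le k^{3\beta}$, and
\[ \omega(j,j+r-1)=\frac{j(j+r-1)}r\ge\Big(\frac jk\Big)^2\omega(k,s). \]
By Corollary~\ref{cor:theta}, the $j$-th factor of the product is at least $10^{-4}(j/k)^4\,\omega(k,s)/\gamma$. Hence $\rho\ge(c_0\,\omega(k,s)/\gamma)^k$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rand}]
Let $s\le k^\beta$ be the size of the core-set, and take $N_j=k^2s\le k^{3\beta}$ for all $j$. For $j\ge2$, select as $z_j$ the vector of $G_j$ that is least likely to lie in $c(V_j)$. Its probability is at most $s/N_j=1/k^2$. This defines a fixed input. With probability at least $1-1/k$, we have $z_j\notin c(V_j)$ for all $j\ge2$. On this event, Lemma~\ref{lem:hard}, Corollary~\ref{cor:theta} and $\omega(j,N_j-1)\ge j$ show that the ratio is at least
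\[ \prod_{j=1}^k10^{-4}\Big(\frac jk\Big)^3\frac k\gamma\ge\Big(\frac{c_0k}\gamma\Big)^k . \qedhere \]
\end{proof}

\begin{thebibliography}{EKM$^+$24}\small\itemsep1pt

\bibitem[Alo09]{Alon} N.~Alon. Perturbed identity matrices have high rank: proof and applications. \emph{Combin. Probab. Comput.}, 18:3--15, 2009.

\bibitem[AV22]{AV} N.~Anari and T.-D.~Vuong. From sampling to optimization on discrete domains with applications to determinant maximization. In \emph{COLT}, 2022. arXiv:2102.05347.

\bibitem[Bar14]{Bar} A.~Barvinok. Thrifty approximations of convex bodies by polytopes. \emph{Int. Math. Res. Not.}, 2014(16):4341--4356, 2014.

\bibitem[BBL09]{BBL} J.~Borcea, P.~Br\"and\'en, and T.~M.~Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.}, 22:521--567, 2009.

\bibitem[BC20]{BC} B.~Bukh and C.~Cox. Nearly orthogonal vectors and small antipodal spherical codes. \emph{Israel J. Math.}, 238:359--388, 2020.

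\bibitem[BMV23]{BMV} A.~Bhaskara, S.~Mahabadi, and A.~Vakilian. Tight bounds for volumetric spanners and applications. In \emph{NeurIPS}, 2023. arXiv:2310.00175.

\bibitem[\c{C}M09]{CM} A.~\c{C}ivril and M.~Magdon-Ismail. On selecting a maximum volume sub-matrix of a matrix and related problems. \emph{Theoret. Comput. Sci.}, 410:4801--4811, 2009.

\bibitem[DeV07]{DeV} R.~A.~DeVore. Deterministic constructions of compressed sensing matrices. \emph{J. Complexity}, 23:918--925, 2007.

\bibitem[DR10]{DR} A.~Deshpande and L.~Rademacher. Efficient volume sampling for row/column subset selection. In \emph{FOCS}, 2010.

\bibitem[EKM$^+$24]{EKMWZ} H.~Esfandiari, P.~Kacham, V.~Mirrokni, D.~P.~Woodruff, and P.~Zhong. High-dimensional geometric streaming for nearly low rank data. arXiv:2406.02910, 2024.

\bibitem[HW87]{HW} D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 2:127--151, 1987.

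\bibitem[IMMM14]{IMMM} P.~Indyk, S.~Mahabadi, M.~Mahdian, and V.~Mirrokni. Composable core-sets for diversity and coverage maximization. In \emph{PODS}, 2014.

\bibitem[IMOR20]{IMOR} P.~Indyk, S.~Mahabadi, S.~Oveis Gharan, and A.~Rezaei. Composable core-sets for determinant maximization problems via spectral spanners. In \emph{SODA}, 2020. arXiv:1807.11648.

\bibitem[KLN$^+$26]{KLNPTV} K.~Kluk, H.~Le, W.~Nadara, M.~Pilipczuk, H.~Tierno, and Vinayak. A polynomial coreset for furthest neighbor in planar metrics. arXiv:2603.28100, 2026.

\bibitem[Mil26]{Milo} T.~Milo. Perturbed triangular matrices have high rank: proof and applications. arXiv:2612.14876, 2026.

\bibitem[MIOR19]{MIOR} S.~Mahabadi, P.~Indyk, S.~Oveis Gharan, and A.~Rezaei. Composable core-sets for determinant maximization: a simple near-optimal algorithm. In \emph{ICML}, 2019. arXiv:1907.03197.

\bibitem[MO18]{MO} A.~Mikhalev and I.~V.~Oseledets. Rectangular maximum-volume submatrices and their applications. \emph{Linear Algebra Appl.}, 538:187--211, 2018.

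\bibitem[MSTX19]{MSTX} V.~Madan, M.~Singh, U.~Tantipongpipat, and W.~Xie. Combinatorial algorithms for optimal design. In \emph{COLT}, 2019.

\bibitem[MV22]{MV} S.~Mahabadi and T.-D.~Vuong. Composable coresets for constrained determinant maximization and beyond. arXiv:2211.00289, 2022.

\bibitem[Nas19]{Nas} M.~Nasz\'odi. Approximating a convex body by a polytope using the epsilon-net theorem. \emph{Discrete Comput. Geom.}, 61:686--693, 2019.

\bibitem[Nik15]{Nik} A.~Nikolov. Randomized rounding for the largest simplex problem. In \emph{STOC}, 2015.

\bibitem[NW94]{NW} N.~Nisan and A.~Wigderson. Hardness vs randomness. \emph{J. Comput. System Sci.}, 49:149--167, 1994.

\bibitem[SH03]{SH} T.~Strohmer and R.~W.~Heath. Grassmannian frames with applications to coding and communication. \emph{Appl. Comput. Harmon. Anal.}, 14:257--275, 2003.

\end{thebibliography}
\end{document}
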